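\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sma}{\wedge}
\newcommand{\too}{\xrightarrow}
\newcommand{\pow}[1]{[\![{#1}]\!]}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}

\title{Square-zero extensions and the Brown--Peterson spectrum at the
  prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

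\begin{abstract}
  We give a short proof of Lawson's theorem that the $2$-primary
  Brown--Peterson spectrum is not an $E_{12}$-algebra. The obstruction
  is found in the long exact sequence of a square-zero extension of
  the dual Steenrod algebra, and it is evaluated using the formal
  group law $x+y+2x^8y^8$ over $\mb Z/4$. The argument proves the
  general form of the theorem, and it requires only an
  $E_{11}$-structure.
\end{abstract}

\section{Introduction}

May's list of problems on infinite loop spaces \cite{may} begins with
a question about the spectrum $BP$ constructed in \cite{bp}.
\begin{prob}
  \label{prob:may}
  Can $BP$ be made into an $E_\infty$-algebra?
\end{prob}
Lawson proved that it cannot at the prime $2$ \cite{lawson}, and
Senger adapted his method to odd primes \cite{senger}. In this paper we
will prove Lawson's theorem by a more direct route, which uses neither
Hopf rings nor the calculus of Toda brackets.

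\subsection{Background}

Basterra--Mandell showed that $BP$ is an $E_4$-algebra
\cite{basterra-mandell}. To rule out a more commutative structure, one
looks for operations that it would induce in mod-$2$ homology. The
Dyer--Lashof operations are not enough, since they preserve the
subalgebra $H_*BP$ of the dual Steenrod algebra
$\mb F_2[\xi_1,\xi_2,\dots]$. Lawson's discovery was that the
\emph{identities} which these operations satisfy on $\xi_1^2$ force the
existence of an odd-degree class.

The following two results are \cite[Theorems 1.1.1 and 1.1.2]{lawson},
with $E_{12}$ improved to $E_{11}$.

\begin{thm}[\ref{cor:secondary}]
  \label{thm:secondary}
  The mod-$2$ homology of $E_{11}$-algebras $R$ carries a natural
  secondary operation $\Theta$. Its domain consists of the classes in
  $H_2R$ which satisfy seven Dyer--Lashof identities, lying in degrees
  between $5$ and $13$, and its values lie in a quotient of
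  $H_{31}R$. The class $\xi_1^2$ of the dual Steenrod algebra is in the
  domain, and every representative of $\Theta(\xi_1^2)$ is congruent to
  $\xi_5$ mod decomposables.
\end{thm}

\begin{thm}[\ref{cor:general}, \ref{cor:bp}]
  \label{thm:main}
  Let $R$ be a connective $E_{11}$-algebra and let $\pi_0R \to \mb F_2$
  be a ring homomorphism. Assume that the resulting map
  $H_*R \to H_*H\mb F_2$ is injective in degrees $5$ through $13$ and
  that its image contains $\xi_1^2$. Then its image contains an element
  congruent to $\xi_5$ mod decomposables.

  Consequently, for $11 \leq n \leq \infty$ there is no $E_n$-algebra
  structure on the $2$-local spectrum $BP$, on any generalized
  $BP\langle k\rangle$ with $k \geq 4$, or on the $2$-adic completion
  of any of these.
\end{thm}

\subsection{Remarks on earlier proofs}

The proof in \cite{lawson} has three stages. It begins with a power
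operation on $\pi_4MU$, calculated by Johnson--Noel \cite{jn} from the
logarithm of an isogenous formal group law. This is converted into a
Dyer--Lashof operation in $\pi_*(H\mb F_2 \sma_{MU} H\mb F_2)$, by way of
the Hopf ring for $MU$ and the space $SL_1(MU)$. Finally, two rounds of
juggling and Steinberger's operations in the dual Steenrod algebra
determine a secondary operation. The proof in \cite{senger} has the
same stages.

We owe a great deal to these papers. The seven identities in
Definition~\ref{def:y} and the relation behind
Lemma~\ref{lem:relation} are Lawson's \cite[5.4.1]{lawson}; the
obstruction theory that located them is explained in
\cite{lawson-obstr}. So is the idea of evaluating the obstruction in
$H\mb F_2 \sma_{MU} H\mb F_2$ by means of power operations in $MU$. The
use of the isogeny equation comes from \cite{ando, jn}, and both
\cite[Appendix A]{lawson} and \cite{senger} solve it over a small
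torsion-free quotient of the Lazard ring. We will prove what we need
of all this from scratch.

What is new is the way each stage is carried out.
\begin{itemize}
\item We solve the isogeny equation over $\mb Z/4$, where it takes a
  few lines and needs no logarithms. This reaches $\pi_{30}MU$ in one
  step, so that the intermediate operation in degree $15$ and
  Steinberger's calculations are not needed.
\item We pass to Dyer--Lashof operations by naturality along one map of
  nonunital $E_\infty$-algebras. This replaces the Hopf ring and the
  space of units.
\item We find the class in degree $31$ from the long exact sequence of
  a pullback. This replaces the brackets and their juggling formulas.
\end{itemize}

\subsection{Outline of proof}

Write $H = H\mb F_2$. Given an $H$-algebra $A$ with a map to $H \sma H$,
we pull back the unit $H \to H \sma_{MU} H$ to obtain an extension
$A' \to A$. Suppose that $x \in \pi_2A$ lies over $\xi_1^2$ and satisfies
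the seven identities, one of which is $Q^8x = x^2Q^4x$. On a lift of
$x$ to $A'$ this identity fails, and comparison with $H_*MU$ shows that
the error is the suspension $\sigma a_{2,4}$ of a coefficient of the
universal formal group law. The Adem relation for $Q^{20}Q^8$ then
forces $Q^{20}\sigma a_{2,4}$ to come from $\pi_{31}A$, mod
decomposables. We will show in Section~\ref{sec:power} that
$Q^{20}\sigma a_{2,4}$ is indecomposable, and carry out the rest of the
argument in Section~\ref{sec:calc}.

\subsection{Terminology}

Homology has coefficients in $\mb F_2$. An element of a connected graded
algebra is \emph{decomposable} if it is a sum of products of two
elements of positive degree. We write
\[
  \cA = H \sma H \qquad\text{and}\qquad \cD = H \sma_{MU} H,
\]
and regard both as $E_\infty$ $H$-algebras through the left factor. Thus
$\pi_*\cA = \mb F_2[\xi_1,\xi_2,\dots]$ with $|\xi_k| = 2^k-1$.

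The formal group law of $MU$ is $x +_F y = \sum a_{i,j}x^iy^j$, where
$|a_{i,j}| = 2(i+j-1)$. By Quillen's theorem it is universal, and its
coefficients generate $MU_*$ \cite[Part II]{adams}. We write $\mm$ for
the kernel of $MU_* \to \mb F_2$; note that $2 \in \mm$.

\subsection{Framework}
\label{sec:framework}

We work with $\infty$-categories of algebras \cite{lurie}, so all
pullbacks and fibers are homotopy invariant. They are calculated on
underlying modules. In particular, the fiber of a map of
$E_n$-algebras is a nonunital $E_n$-algebra.

A possibly nonunital $E_n$ $H$-algebra has natural Dyer--Lashof
operations $Q^s\co \pi_k \to \pi_{k+s}$ for $s - k \leq n-1$, compatible
as $n$ varies \cite[III.3]{bmms}, \cite{lawson-dl}. For $n = \infty$
they are additive and satisfy the following identities:
\begin{enumerate}
\item instability: $Q^sv = 0$ for $s < |v|$, and $Q^{|v|}v = v^2$;
\item the Cartan formula: $Q^s(vw) = \sum_i Q^iv \, Q^{s-i}w$;
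\item the Adem relations:
  $Q^rQ^s = \sum_i \binom{i-s-1}{2i-r}Q^{r+s-i}Q^i$ for $r > 2s$.
\end{enumerate}

The free $E_n$ $H$-algebra on one class $x$ of degree $2$ has homotopy
$H_*\Omega^nS^{n+2}$. By the calculation of Kudo--Araki, this injects
into its counterpart $H_*\Omega^\infty\Sigma^\infty S^2$ for $n=\infty$
\cite{kudo-araki}, \cite[Part III]{clm}. We will use the following
consequence.
\begin{itemize}
\item[$(*)$] Let two expressions be built from a single class $x$ of
  degree $2$ using sums, products, and operations $Q^s$ on classes of
  degree at least $s-10$. If they agree in all $E_\infty$ $H$-algebras,
  then they agree in all $E_{11}$ $H$-algebras.
\end{itemize}

\section{Power operations}
\label{sec:power}

\subsection{Power operations in complex bordism}

In this section we will recall the quadratic power operation, in a form
that applies to any nonunital $E_\infty$ $MU$-algebra $N$. Let $\lambda$
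be the complex sign line bundle on $BC_2$, and let
$\alpha \in MU^2(BC_2)$ be its Euler class.

A class $v \in N^{2k}(X)$ is a map of $MU$-modules
$\Sigma^{-2k}MU \sma X_+ \to N$. Take its extended square over $MU$,
multiply in $N$, and restrict along the diagonal of $X$. The result is
a map
\[
  MU \sma (BC_2)^{-k(1+\lambda)} \sma X_+ \to N,
\]
which the Thom isomorphism identifies with a class
$P(v) \in N^{4k}(X \times BC_2)$. This construction is natural in both
$X$ and $N$.

For $N = MU$ it is the operation of tom Dieck and Quillen, and it has
the following standard properties \cite{tomdieck, quillen},
\cite[VIII]{bmms}.
\begin{enumerate}
\item[(P1)] We have $P(1) = 1$ and $P(vw) = P(v)P(w)$.
\item[(P2)] The difference $P(v+w) - P(v) - P(w)$ is a transfer from
  $X$, and so it is annihilated by $\alpha$.
\item[(P3)] If $e$ is the Euler class of a complex line bundle, then
  $P(e) = e\cdot(e +_F \alpha)$.
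\end{enumerate}
We also recall that $MU^*(BC_2) = MU^*\pow{\alpha}/[2]_F(\alpha)$, and
that
\[
  MU^*(\mb{CP}^\infty \times \mb{CP}^\infty \times BC_2) =
  MU^*\pow{x,y,\alpha}/[2]_F(\alpha).
\]
These are graded rings: each of their elements is a finite sum of
homogeneous power series.

\subsection{A calculation mod $4$}

The only value of $P$ that we need is on the class
$a_{2,4} \in \pi_{10}MU$.

\begin{prop}
  \label{prop:mod4}
  Write $P(a_{2,4}) = \sum c_i\alpha^i$ with $c_i \in \pi_{20+2i}MU$.
  Then $c_5 \notin \mm^2$.
\end{prop}

\begin{proof}
  Over $\mb Z/4$ we have $2(x+y)^8 = 2x^8 + 2y^8$, and so
  \[
    G(x,y) = x + y + 2x^8y^8
  \]
  is a formal group law. Let $\theta\co MU_* \to \mb Z/4$ classify it.
  Among the generators $a_{i,j}$ with $i,j \geq 1$, only $a_{8,8}$ has
  nonzero image, and that image is $2$. Hence $\theta$ kills $\mm^2$ and
  vanishes in all positive degrees except $30$. It suffices to prove
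  that $\theta(c_5) = 2$.

  Let $X = \mb{CP}^\infty \times \mb{CP}^\infty$. Applying $\theta$ to the
  coefficients of a homogeneous series in $x$, $y$, and $\alpha$ gives a
  polynomial, in which we may set $\alpha = 1$. This takes
  $[2]_F(\alpha)$ to $G(1,1) = 0$, and so it defines a ring homomorphism
  \[
    \ev\co MU^*(X \times BC_2) \to \mb Z/4[x,y].
  \]
  Put $\psi = \ev \circ P$. This is multiplicative by (P1), and it is
  additive by (P2) because $\ev(\alpha) = 1$. For degree reasons,
  $\psi(a_{2,4}) = \theta(c_5)$.

  If $e$ is the Euler class of a line bundle on $X$ and
  $\bar e = \ev(e)$, then (P3) gives
  \[
    \psi(e) = \bar e \cdot G(\bar e, 1) = \bar e + \bar e^2 + 2\bar e^9.
  \]
  We apply this to the Euler classes $x$, $y$, and $x +_F y$, working
  from now on mod $(x,y)^7$. In terms of the new coordinates
  $S = x+x^2$ and $T = y+y^2$, we find
  \[
    \psi(x) = S, \qquad \psi(y) = T, \qquad \psi(x +_F y) = S + T + 2xy.
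  \]
  On the other hand, $x +_F y$ differs from
  $\sum_{i+j \leq 6} a_{i,j}x^iy^j$ by an element of the ideal
  $(x,y)^7$. Applying $\psi$ and comparing the two answers gives
  \[
    \sum_{i,j \geq 1} \psi(a_{i,j})S^iT^j = 2xy
    = 2(S + S^2 + S^4)(T + T^2 + T^4).
  \]
  The last equality holds because $S + S^2 + S^4 \equiv x + x^8$ mod
  $2$. The coefficient of $S^2T^4$ shows that $\psi(a_{2,4}) = 2$.
\end{proof}

\begin{rmk}
  As a check, we can use $x+y+2x^4y^4$ instead and work mod $(x,y)^4$.
  The coefficient of $ST^2$ then shows that the coefficient of
  $\alpha^3$ in $P(a_{1,2})$ is not in $\mm^2$. This agrees with the
  calculation of Johnson--Noel on which \cite{lawson} is based.
\end{rmk}

\subsection{An operation in the $MU$-dual Steenrod algebra}

We will now translate Proposition~\ref{prop:mod4} into a statement
about $\cD$. Let $I$ be the fiber of $MU \to H$, so that $\pi_*I = \mm$.
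Its base change
\[
  J = H \sma_{MU} I
\]
is the fiber of the unit $H \to \cD$. It is a nonunital $E_\infty$
$H$-algebra, and the canonical map $j\co I \to J$ is a map of nonunital
$E_\infty$ $MU$-algebras. Since $H \to \cD$ has a retraction, the
boundary map $\partial\co \pi_{k+1}\cD \to \pi_kJ$ is an isomorphism for
$k \geq 0$.

\begin{defn}
  The \emph{suspension} of $c \in \mm$ is
  $\sigma c = \partial^{-1}j(c) \in \pi_{|c|+1}\cD$.
\end{defn}

The suspension kills $\mm^2$, because $MU_*$ acts on $\pi_*J$ through
$\mb F_2$. By the construction of the K\"unneth spectral sequence,
$\sigma c$ is detected by the class of $c$ in
$\Tor_1^{MU_*}(\mb F_2,\mb F_2) = \mm/\mm^2$. The ideal $\mm$ is generated
by a regular sequence, so this spectral sequence collapses, and one
obtains the following well-known description.

\begin{prop}[{\cite{tilson}, \cite[2.4.1]{hahn-wilson}}]
  \label{prop:exterior}
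  If $MU_* = \mb Z[x_1,x_2,\dots]$, then $\pi_*\cD$ is the exterior
  algebra over $\mb F_2$ on $\sigma 2, \sigma x_1, \sigma x_2, \dots$. In
  particular, $\sigma c$ is indecomposable for every homogeneous
  $c \in \mm \setminus \mm^2$.
\end{prop}

We also need the usual stability of Dyer--Lashof operations.

\begin{lem}
  \label{lem:stable}
  The map $\partial$ commutes with every $Q^s$.
\end{lem}

\begin{proof}
  It is induced by the map
  $\Omega\cD = 0 \times_\cD 0 \to H \times_\cD 0 = J$ of nonunital
  $E_\infty$ $H$-algebras. The source is the fiber of the evaluation
  $\cD^{S^1} \to \cD$, and its homotopy is the ideal of
  $\pi_*\cD \otimes H^*(S^1)$ generated by the nonzero class
  $\epsilon \in H^1(S^1)$. On the cohomology of a space we have
  $Q^s = Sq^{-s}$, so the Cartan formula gives
  $Q^s(d\epsilon) = (Q^sd)\epsilon$.
\end{proof}

\begin{prop}
  \label{prop:key}
  The element $Q^{20}\sigma a_{2,4} \in \pi_{31}\cD$ is indecomposable.
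\end{prop}

\begin{proof}
  We use the naturality of $P$ along the maps $MU \leftarrow I \to J$.
  The map $I^{-20}(BC_2) \to MU^{-20}(BC_2)$ is an isomorphism, because
  ordinary cohomology vanishes in negative degrees. The classes $c_i$ of
  Proposition~\ref{prop:mod4} lie in $\pi_*I$, and so
  $\sum c_i\alpha^i$ makes sense in $I^{-20}(BC_2)$: it is restricted
  from $I^*(\mb{CP}^\infty) = I^*\pow{x}$. Therefore the formula
  $P(a_{2,4}) = \sum c_i\alpha^i$ already holds there.

  Since $J$ is an $H$-module, $J^*(BC_2) = J^*\pow{u}$ for the generator
  $u \in H^1(BC_2)$, and $\alpha$ acts as $u^2$. Applying $j$, we get
  \[
    P(ja_{2,4}) = \sum_i j(c_i)u^{2i}.
  \]
  But $J$ is a nonunital $E_\infty$ $H$-algebra, and $MU \to H$ preserves
  Thom classes. The definition of the Dyer--Lashof operations therefore
  says that
  \[
    P(ja_{2,4}) = \sum_s Q^{10+s}(ja_{2,4})u^s.
  \]
  The coefficients of $u^{10}$ give $Q^{20}(ja_{2,4}) = j(c_5)$. By
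  Lemma~\ref{lem:stable} this means that
  $Q^{20}\sigma a_{2,4} = \sigma c_5$, which is indecomposable by
  Propositions~\ref{prop:mod4} and~\ref{prop:exterior}.
\end{proof}

\section{Calculations with $MU$, $H$, and $BP$}
\label{sec:calc}

\subsection{Identities in the homology of $MU$}

\begin{defn}[{\cite[5.4.1]{lawson}}]
  \label{def:y}
  For a class $x$ of degree $2$ in an $E_{11}$ $H$-algebra, define
  classes $y_i(x)$ of degree $i$ by
  \begin{gather*}
    y_5 = Q^3x, \qquad y_7 = Q^5x, \qquad y_9 = Q^7x, \qquad
    y_{13} = Q^{11}x,\\
    y_8 = Q^6x + x^4, \qquad y_{10} = Q^8x + x^2Q^4x, \qquad
    y_{12} = Q^{10}x + (Q^4x)^2.
  \end{gather*}
\end{defn}

We will evaluate these on the generator $b_1$ of
$H_*MU = \mb F_2[b_1,b_2,\dots]$, using three classical facts.
\begin{enumerate}
\item The map $p\co H_*MU \to \pi_*\cA$ takes $b_{2^k-1}$ to $\xi_k^2$ and
  the other $b_n$ to zero \cite[3.1.4]{ravenel}.
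\item The Hurewicz map $h\co MU_* \to H_*MU$ takes $x +_F y$ to
  $B(B^{-1}x + B^{-1}y)$, where $B(t) = t + \sum b_nt^{n+1}$
  \cite[II.6]{adams}. In particular,
  $h(a_{2,4}) \equiv \binom{6}{2}b_5 = b_5$ mod decomposables.
\item For $r \geq 1$ we have $Q^{2r}b_1 = N_{r+1}$, where the Newton
  polynomials are defined by
  $N_n = b_1N_{n-1} + \dots + b_{n-1}N_1 + nb_n$. This is Kochman's
  formula in $H_*BU$ \cite{kochman, priddy}, carried over by the Thom
  isomorphism \cite[IX.7]{lms}.
\end{enumerate}

\begin{prop}
  \label{prop:mu}
  In $H_*MU$ we have $y_i(b_1) = 0$ for $i \neq 10$, and
  \[
    y_{10}(b_1) = b_5 + b_1b_4 + b_2b_3 + b_1b_2^2.
  \]
  In $\pi_*\cA$ we have $y_i(\xi_1^2) = 0$ for all $i$.
\end{prop}

\begin{proof}
  The classes of odd degree vanish because $H_*MU$ is even. Since
  $N_{2n} = N_n^2$ mod $2$, we have $Q^6b_1 = N_4 = b_1^4$ and
  $Q^{10}b_1 = N_3^2 = (Q^4b_1)^2$. The recursion gives
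  \[
    N_3 = b_1^3 + b_1b_2 + b_3, \qquad
    N_5 = b_1^5 + b_2N_3 + b_1^2b_3 + b_1b_4 + b_5,
  \]
  and the formula for $y_{10}(b_1) = N_5 + b_1^2N_3$ follows. For the
  last statement, apply $p$.
\end{proof}

\subsection{Square-zero extensions}

Let $q\co \cA \to \cD$ be the canonical map, and put
$\delta = \partial q\co \pi_{k+1}\cA \to \pi_kJ$. By
Lemma~\ref{lem:stable}, $\delta$ commutes with the Dyer--Lashof
operations.

\begin{defn}
  \label{def:extension}
  Given an $E_{11}$ $H$-algebra $A$ and a set $\Lambda$ of $E_{11}$
  $H$-algebra maps $f\co A \to \cA$, define $A'$ to be the pullback
  \[
    \xymatrix{
      A' \ar[r] \ar[d] & \prod_\Lambda H \ar[d] \\
      A \ar[r]_-{(qf)} & \prod_\Lambda \cD.
    }
  \]
  When $A = \cA$ and $\Lambda$ consists of the identity map, we denote the
  pullback by $\cA'$.
\end{defn}

For Theorem~\ref{thm:main} it is enough to take a single map $f$. We
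allow several in order to control the indeterminacy in
Theorem~\ref{thm:secondary}.

The fiber of $A' \to A$ is $\prod_\Lambda J$, and its inclusion $\iota$
into $A'$ is a map of nonunital $E_{11}$ $H$-algebras. We obtain an exact
sequence
\begin{equation}
  \label{eq:les}
  \pi_{k+1}A \too{(\delta f)} \prod_\Lambda \pi_kJ \too{\iota} \pi_kA'
  \to \pi_kA.
\end{equation}

\begin{lem}
  \label{lem:squarezero}
  Every element of positive degree in $\pi_*A'$ annihilates the kernel of
  $\pi_*A' \to \pi_*A$.
\end{lem}

\begin{proof}
  The kernel is the image of the $A'$-module map $\iota$. The action of
  $A'$ on $\prod J$ factors through $\prod H$, which has no homotopy in
  positive degrees.
\end{proof}

The next result shows that the identity $y_{10}(\xi_1^2) = 0$ does not
survive in $\cA'$.

\begin{prop}
  \label{prop:lift}
  There is a lift $\beta \in \pi_2\cA'$ of $\xi_1^2$ such that
  \[
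    y_{10}(\beta) = \iota(ja_{2,4}) \qquad\text{and}\qquad
    y_{12}(\beta) = y_{13}(\beta) = 0.
  \]
\end{prop}

\begin{proof}
  Applying the natural transformation
  $H \sma (-) \to H \sma_{MU} (-)$ to $MU \to H$ gives a square of
  $E_\infty$ $H$-algebras
  \[
    \xymatrix{
      H \sma MU \ar[r] \ar[d]_p & H \ar[d] \\
      \cA \ar[r]_q & \cD,
    }
  \]
  and hence a lift $\rho\co H \sma MU \to \cA'$ of $p$. The map on vertical
  fibers is the canonical one $H \sma I \to H \sma_{MU} I$, and so
  $\rho(hc) = \iota(jc)$ for all $c \in \mm$.

  Let $\beta = \rho(b_1)$. By Proposition~\ref{prop:mu}, $y_{12}(\beta)$
  and $y_{13}(\beta)$ vanish. The elements $y_{10}(b_1)$ and $h(a_{2,4})$
  both lie in $\ker p$, and both are congruent to $b_5$ mod
  decomposables. The ideal $\ker p$ is generated by some of the $b_n$,
  so any decomposable element in it belongs to
  $(H_{>0}MU) \cdot \ker p$. By Lemma~\ref{lem:squarezero}, such an
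  element is killed by $\rho$. Therefore
  $y_{10}(\beta) = \rho(ha_{2,4}) = \iota(ja_{2,4})$.
\end{proof}

Lawson's relation between the $y_i$ has ten terms. In the extension
$A'$ only three of them remain.

\begin{lem}
  \label{lem:relation}
  Let $K$ be the kernel of $\pi_*A' \to \pi_*A$. If $x \in \pi_2A'$ and all
  of the classes $y_i = y_i(x)$ lie in $K$, then
  \[
    Q^{20}y_{10} + Q^{18}y_{12} + Q^{17}y_{13} = 0.
  \]
\end{lem}

\begin{proof}
  Put $w = Q^4x$. Every operation below is within the range allowed by
  $(*)$ in Section~\ref{sec:framework}, so we may calculate with the
  $E_\infty$ rules. The Adem relations and instability give
  \begin{align*}
    Q^{20}Q^8x &= Q^{18}Q^{10}x + Q^{17}Q^{11}x, & Q^9w &= 0,\\
    Q^{12}w &= Q^{10}Q^6x + Q^9Q^7x, & Q^{16}w &= Q^{12}Q^8x.
  \end{align*}
  The first row and the Cartan formula reduce the sum in question to
  \[
    Q^{20}(x^2w) + (Q^9w)^2 = \sum_{i=2}^7 (Q^ix)^2 \cdot Q^{20-2i}w.
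  \]
  By Lemma~\ref{lem:squarezero}, a product of two classes of positive
  degree depends only on their residues mod $K$, that is, on their
  images in $\pi_*A$. Mod $K$ we have
  $Q^3x \equiv Q^5x \equiv Q^7x \equiv 0$, $Q^6x \equiv x^4$, and
  $Q^8x \equiv x^2w$. The second row then gives
  \begin{align*}
    Q^{12}w &\equiv Q^{10}(x^4) = 0,\\
    Q^{16}w &\equiv Q^{12}(x^2w) = x^4Q^8w + (Q^3x)^2w^2 \equiv x^4Q^8w.
  \end{align*}
  Thus the terms with $i = 3,4,5,7$ vanish, and the terms with $i = 2$
  and $i = 6$ are both equal to $x^8Q^8w$.
\end{proof}

\subsection{A class in degree $31$}

We can now prove the result from which both of the main theorems
follow.

\begin{thm}
  \label{thm:class}
  Let $A$ be an $E_{11}$ $H$-algebra, and let $x \in \pi_2A$ satisfy
  $y_i(x) = 0$ for all $i$. Then there is a class $z \in \pi_{31}A$ such
  that
  \[
    f(z) \equiv \xi_5 \quad\text{mod decomposables}
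  \]
  for every map $f\co A \to \cA$ of $E_{11}$ $H$-algebras with
  $f(x) = \xi_1^2$.
\end{thm}

\begin{proof}
  Let $\Lambda$ contain one representative of each homotopy class of such
  maps, and form $A'$ as in Definition~\ref{def:extension}. This is also
  the pullback of $\prod \cA' \to \prod \cA$ along $A \to \prod \cA$. Hence
  there is an $x' \in \pi_2A'$ which maps to $x$ in $A$ and to the class
  $\beta$ of Proposition~\ref{prop:lift} in each copy of $\cA'$.

  Each $y_i(x')$ maps to zero in $A$, so $y_i(x') = \iota(e_i)$ for some
  $e_i \in \prod \pi_iJ$. By Lemma~\ref{lem:relation} and naturality,
  $\iota$ kills $Q^{20}e_{10} + Q^{18}e_{12} + Q^{17}e_{13}$. Exactness of
  \eqref{eq:les} then provides a class $z \in \pi_{31}A$ such that
  \[
    \delta f(z) = Q^{20}e_{10,f} + Q^{18}e_{12,f} + Q^{17}e_{13,f}
  \]
  for all $f \in \Lambda$, where $e_{i,f}$ is the component of $e_i$ at
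  $f$.

  Fix $f$. In the corresponding copy of $\cA'$ we have
  $\iota(e_{i,f}) = y_i(\beta)$. By Proposition~\ref{prop:lift} and the
  sequence \eqref{eq:les} for $\cA'$, there are classes
  $d_k \in \pi_k\cA$ with
  \[
    e_{10,f} = ja_{2,4} + \delta d_{11}, \qquad
    e_{12,f} = \delta d_{13}, \qquad e_{13,f} = \delta d_{14}.
  \]
  Substituting these and applying $\partial^{-1}$, we obtain
  \[
    q\bigl(f(z) + Q^{20}d_{11} + Q^{18}d_{13} + Q^{17}d_{14}\bigr)
    = Q^{20}\sigma a_{2,4}.
  \]
  The right-hand side is indecomposable by
  Proposition~\ref{prop:key}. The dual Steenrod algebra has no
  generators in degrees $11$, $13$, or $14$, so the $d_k$ are
  decomposable. By the Cartan formula and instability, so are
  $Q^{20}d_{11}$, $Q^{18}d_{13}$, and $Q^{17}d_{14}$. Since $q$ is a ring
  map, $f(z)$ must be indecomposable, and the only generator in degree
  $31$ is $\xi_5$.
\end{proof}

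A secondary operation can be specified by a class in a universal
example. Let $U$ be the $E_{11}$ $H$-algebra obtained from the free
algebra on a class $x_U$ of degree $2$ by attaching seven $E_{11}$-cells
to kill the $y_i(x_U)$. For an $E_{11}$-algebra $R$, a class $x \in H_2R$
is the image of $x_U$ under some $E_{11}$ $H$-algebra map
$g\co U \to H \sma R$ precisely when all of the $y_i(x)$ vanish.

\begin{defn}
  Fix a class $z_U \in \pi_{31}U$ given by Theorem~\ref{thm:class}. If
  $x \in H_2R$ and all of the $y_i(x)$ vanish, let
  \[
    \Theta(x) = \{g(z_U) \mid g\co U \to H \sma R,\ g(x_U) = x\}.
  \]
  We regard this as an element of the quotient of $H_{31}R$ by the
  subgroup generated by the differences of its members.
\end{defn}

\begin{cor}
  \label{cor:secondary}
  The operation $\Theta$ is preserved by maps of $E_{11}$-algebras. It is
  defined on $\xi_1^2 \in H_2H$, where its indeterminacy is decomposable
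  and its value is $\xi_5$ mod decomposables.
\end{cor}

\begin{proof}
  Naturality follows by composing with $g$. The operation is defined on
  $\xi_1^2$ by Proposition~\ref{prop:mu}, and every member of
  $\Theta(\xi_1^2)$ is congruent to $\xi_5$ by the choice of $z_U$.
\end{proof}

\subsection{Application to the Brown--Peterson spectrum}

\begin{cor}
  \label{cor:general}
  Let $R$ be a connective $E_{11}$-algebra with a ring homomorphism
  $\pi_0R \to \mb F_2$. If $H_*R \to H_*H$ is injective in degrees $5$
  through $13$ and has $\xi_1^2$ in its image, then it has an element
  congruent to $\xi_5$ mod decomposables in its image.
\end{cor}

\begin{proof}
  Postnikov truncation gives a map of $E_{11}$-algebras
  $R \to H\pi_0R \to H$, and hence a map of $E_{11}$ $H$-algebras
  $f\co H \sma R \to \cA$. Choose $x \in H_2R$ with $f(x) = \xi_1^2$. The
  classes $y_i(x)$ lie in degrees $5$ through $13$ and map to zero by
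  Proposition~\ref{prop:mu}, so they vanish. Now apply
  Theorem~\ref{thm:class}.
\end{proof}

We recall the homology of the spectra in Theorem~\ref{thm:main}
\cite{bp}, \cite[4.3]{lawson-naumann}. If $R$ is $BP$ or a generalized
$BP\langle k\rangle$, then $R$ is connective, $\pi_0R \cong \mb Z_{(2)}$,
and the unique nonzero class in $H^0R$ induces an injection
$H_*R \to H_*H$. Writing $\zeta_i$ for the conjugate of $\xi_i$, the image
is
\[
  \mb F_2[\zeta_1^2,\zeta_2^2,\dots] \qquad\text{or}\qquad
  \mb F_2[\zeta_1^2,\dots,\zeta_{k+1}^2,\zeta_{k+2},\zeta_{k+3},\dots]
\]
respectively. The $2$-adic completion of $R$ is connective, has the same
homology, and has $\pi_0 \cong \mb Z_2$.

\begin{cor}
  \label{cor:bp}
  Let $R$ be the $2$-local spectrum $BP$, a generalized
  $BP\langle k\rangle$ with $k \geq 4$, or the $2$-adic completion of one
  of these. Then $R$ has no $E_n$-algebra structure for
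  $11 \leq n \leq \infty$.
\end{cor}

\begin{proof}
  Such a structure would restrict to an $E_{11}$-structure. The ring
  $\pi_0R/2$ would then be $\mb F_2$, and the resulting map $R \to H$,
  being unital, would be the nonzero class in $H^0R$. On homology this
  map is injective and has $\zeta_1^2 = \xi_1^2$ in its image, so
  Corollary~\ref{cor:general} implies that $H_{31}R \neq 0$. But $H_*R$
  vanishes in all odd degrees less than $63$.
\end{proof}

\end{document}
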